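\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\km}{k_\mathrm{min}}
\newcommand{\kM}{k_\mathrm{max}}
\newcommand{\phm}{\varphi_\mathrm{min}}
\newcommand{\cpe}{c_\mathrm{pe}}
\newcommand{\tbl}{\tau_\mathrm{bl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Logarithmic delay and wavenumber selection in slow apical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the wavenumber of stripes behind a slowly advancing boundary, for phase-diffusion equations with wavenumber-dependent diffusivity. We prove the square-root law in the growth speed $c$ that was predicted by matched asymptotics, and show that the predicted next order, $c^{3/4}$, misses a logarithm. The corrected expansion has an explicit term $c^{3/4}\log c$, no adjustable constant, and remainder $\rmO(c\log^2c)$. The logarithm stems from the slow passage through a fold, where diffusion makes the delay grow with the length of the approach.
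\end{abstract}

\maketitle

Stripes in convection cells, Turing systems, or block copolymers can be stable for a whole interval of wavenumbers, so the wavenumber of a sample records how the sample was made. When the pattern is laid down behind an advancing boundary, the speed $c$ of that boundary singles out one wavenumber $k(c)$; see \cite{review} for a survey. For fast growth, selection is governed by invasion fronts \cite{invasion,goh1}. For slow growth, it is governed by the strain-displacement relation $k=K(\varphi)$, which lists the wavenumbers and phases that a resting boundary supports \cite{mor}. The pattern sticks to the boundary, is stretched until the local wavenumber reaches the minimum $\km$ of $K$, and then slips by one wavelength in a brief snap.

Goh, Beekie, Matthias, Nunley, and Scheel \cite{apical} analyzed this cycle by matched asymptotics in a linear phase-diffusion equation. They predicted terms of order $c^{1/2}$ and $c^{3/4}$ in $k-\km$, and tested the first coefficient in simulations of four pattern-forming systems. The second coefficient contains a number $\tau_\mathrm{sn}$ that their analysis left open and that they fitted to values between $2$ and $7$. Later work quotes the square-root law with remainder $\rmO(c^{3/4})$ \cite{oblique}. Rigorous results for the same equation include existence and stability of the cycle \cite{pauthier} and, at $c=0$, the selection of extremal wavenumbers from affine initial data \cite{daniels}. The small-speed expansion has remained formal, as noted in \cite{daniels}. Here we prove the square-root law, show that the next term has order $c^{3/4}\log c$, and identify all terms up to a remainder $\rmO(c\log^2c)$. We also let the diffusivity depend on the wavenumber, which sweeps the entire range of $K$ during each snap.

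In the frame of the boundary, the nonlinear phase-diffusion equation \cite{cn,mor} reads
\begin{equation}\label{e:pd}
\left\{\begin{array}{rll}
\vartheta_t&=d(\vartheta_x)\vartheta_{xx}-c\vartheta_x,&\quad x>0;\\
\vartheta_x&=K(\vartheta),&\quad x=0.
\end{array}\right.
\end{equation}
We assume that $d$ and $K$ are smooth and positive, and that $K$ is $2\pi$-periodic with range $[\km,\kM]$. We also assume that $\km$ is attained only at $\phm$ mod $2\pi$, with $K_2=K''(\phm)/2>0$. We write $d_\mathrm{eff}=d(\km)$ and $\cpe=c\km/d_\mathrm{eff}$. The equation in \cite{apical} is the case $d\equiv d_\mathrm{eff}$. A \emph{growth solution} with wavenumber $k$ is a classical solution for $t\in\mathbb{R}$ for which $\vartheta_x$, $\vartheta_{xx}$, and $\vartheta-k(x-ct)$ are bounded, and
\[
\vartheta(t+T,x)=\vartheta(t,x)-2\pi,\qquad 2\pi/T=\omega=ck.
\]
We show below that for each $c>0$ growth solutions exist for exactly one $k=k(c)$.

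We first explain informally where the logarithm comes from. In \cite{apical}, the passage through the minimum of $K$ is described on the time scale $c^{-3/4}$ by
\begin{equation}\label{e:ric}
\left\{\begin{array}{rll}
\tilde\theta_\tau&=\tilde\theta_{yy},&\quad y>0;\\
\tilde\theta_y&=\tilde\theta^2+\tau,&\quad y=0.
\end{array}\right.
\end{equation}
For $V=-\tilde\theta|_{y=0}$ this is the Riccati equation $DV=V^2+\tau$, with the half-derivative
\begin{equation}\label{e:D}
DV(\tau)=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{V(\tau)-V(\tau-s)}{s^{3/2}}\,\rmd s.
\end{equation}
On the attracting branch $V\sim-\sqrt{-\tau}$, this integral diverges logarithmically, so the approach to the fold cannot be taken infinitely long. We instead start \eqref{e:ric} at $\tau=-R$ with $\tilde\theta\equiv\sqrt R$. We call the resulting function $V_R$, extend it by $-\sqrt R$ to $\tau\le -R$, and denote its blowup time by $\tbl(R)$. Before the fold, $-V_R$ is close to $\rho_R(\tau)=\min\{|\tau|,R\}^{1/2}$, for which direct integration gives
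\begin{equation}\label{e:arcosh}
-D\rho_R(\tau)=\frac{1}{\sqrt\pi}\,\mathrm{arcosh}\sqrt{R/|\tau|},\quad -R\le\tau<0.
\end{equation}
This suggests a delay $\log R/(2\sqrt\pi)$. During growth, the approach lasts one period $T\sim c^{-1}$, so $R\sim c^{-1/4}$.

Our main result makes this precise. There is a number $\tau_*$ such that, as $R\to\infty$,
\begin{equation}\label{e:delay}
\tbl(R)=\frac{\log R}{2\sqrt\pi}+\tau_*+\rmO\Big(\frac{\log^2R}{R}\Big),
\end{equation}
and for all $K$ and $d$ as above, as $c\to0$,
\begin{align}
k(c)={}&\km-\sqrt2\,\zeta(\tfrac12)\,\cpe^{1/2}\notag\\
&-\frac{\alpha}{\sqrt{K_2}}\left(\frac{1}{8\sqrt\pi}\log\frac{K_2^2}{\cpe}+\Gamma\right)\cpe^{3/4}\notag\\
&+\rmO(\cpe\log^2\cpe).\label{e:main}
\end{align}
The constants $\alpha$ and $\Gamma$ are independent of $K$ and $d$. In terms of the Riemann and Hurwitz $\zeta$-functions,
\begin{align*}
\alpha&=2^{1/4}|\zeta(-\tfrac12)|^{1/2},\\
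\Gamma&=\tau_*+\frac{\log(2\pi\alpha)+I-2}{2\sqrt\pi},\\
I&=\int_0^1\Big(\sqrt{H(s)}\,\zeta(\tfrac32,s)-\frac1s\Big)\rmd s,\\
H(s)&=2\,\big[\zeta(\tfrac12,1-s)-\zeta(\tfrac12)\big]\big/\zeta(\tfrac32).
\end{align*}
We note that $H$ is smooth on $[0,1)$, with $H(0)=0$, $H'\ge H'(0)=1$, and $H=\rmO((1-s)^{-1/2})$.

We now prove \eqref{e:delay} and \eqref{e:main}. We construct a monotone growth solution, derive an equation for its boundary values, estimate the snapping and the sticking parts of the cycle, and finally compare with $V_R$. We rescale time so that $d_\mathrm{eff}=1$ and set $\Lambda=\log(1/c)$. Constants $C$, and those implied by $\rmO$ and by the two-sided bound $\asymp$, depend only on $K$ and $d$.

We use three standard properties of $D$ \cite{skm}. It multiplies $\rme^{\rmi\nu t}$ by $\sqrt{\rmi\nu}$. If $Y(t)$ is the maximum of a continuous function $Y$ over $(-\infty,t]$, then $DY(t)\ge0$, with strict inequality unless $Y$ is constant there. If $Y$ is locally Lipschitz and constant for $t\le t'$, then
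\begin{equation}\label{e:abel}
Y(t)=Y(t')+\int_{t'}^t\frac{DY(r)}{\sqrt{\pi(t-r)}}\,\rmd r .
\end{equation}

We begin with existence, which for constant $d$ is due to \cite{pauthier}. For general $d$ we adapt the intersection argument used for fronts in \cite{dgm}. Solve \eqref{e:pd} with initial data $\phm+\km x$. The maximum principle gives $\km\le\vartheta_x\le\kM$. By parabolic regularity \cite{lieberman}, the solution is global, and $\vartheta_t$, $\vartheta_{xx}$ are bounded and H\"older continuous, uniformly in $t,x\ge0$ and for bounded $c$. Since $\phm+\km(x-ct)$ is a supersolution, $\vartheta$ decreases strictly in $t$. The times $t_n$ with $\vartheta(t_n,0)=\phm-2\pi n$ satisfy $t_n\le2\pi n/(c\km)$.

For $a>0$, the difference $\Delta=\vartheta(t+a,x)+2\pi-\vartheta(t,x)$ is bounded and solves a linear parabolic equation with a Robin condition. At $t=0$ it is nondecreasing in $x$. Each of its nodal domains reaches back to $t=0$, by the maximum principle, and nodal domains cannot cross. Hence $\Delta$ is never negative to the right of a point where it is positive. For $a<t_{n+1}-t_n$ we have $\Delta(t_n,0)>0$, so $\Delta(t_n,\cdot)\ge0$. Let $a\to t_{n+1}-t_n$. By comparison, the functions $\vartheta(t+t_n,x)+2\pi n$ are nondecreasing in $n$ for $t\ge0$, and so are the gaps $t_{n+1}-t_n$. The functions are bounded by $\phm+\kM x$ and the gaps by $2\pi/(c\km)$. Their limits, which we call $\vartheta$ and $T$ from now on, solve \eqref{e:pd} with $\vartheta(t+T,\cdot)=\vartheta(t,\cdot)-2\pi$. We extend $\vartheta$ to $t\in\mathbb{R}$ by this relation. The strong maximum principle gives $\vartheta_t<0$.

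Put $\omega=2\pi/T$, $k=\omega/c$, $\delta=k-\km$, and
\[
p=\vartheta_x-\km\ge0,\qquad \Phi=\int_0^p d(\km+r)\,\rmd r .
\]
Then $\vartheta_t=\Phi_x-c\vartheta_x$, and $d_-p\le\Phi\le d_+p$, where $d_\pm$ are the extrema of $d$ on $[\km,\kM]$. Time averages obey $\bar\Phi_x=c(\bar p-\delta)$. Since $\bar\Phi$ is bounded, this forces $d_-\delta\le\bar\Phi\le d_+\delta$. Thus $0\le\delta\le C$, $T\asymp1/c$, and $\bar p\asymp\delta$. Since $\vartheta$ drops monotonically by $2\pi$ per period,
\begin{equation}\label{e:avg}
\Big|\int_J(p-\bar p)\,\rmd x\Big|\le2\pi
\end{equation}
for all $t$ and all intervals $J$. Together with the boundedness of $\int_0^x(\bar p-\delta)$, this shows that $\vartheta$ is a growth solution. If $\vartheta_1,\vartheta_2$ were growth solutions with $k_1<k_2$, then for large $n$ we would have $\vartheta_2+2\pi n\ge\vartheta_1$ at $t=0$, hence for $t\ge0$. This fails at $x=0$ for large $t$, so $k(c)$ is unique.

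We next derive rough bounds, for small $c$, from the sign of $\vartheta_t$. Let
\[
u(t)=\phm-\vartheta(t,0),\quad f(u)=K(\phm-u)-\km,
\]
so that $p(t,0)=f(u(t))$. We shift time so that $u(0)=\pi$. On $[-T,0]$, $u$ then increases from $-\pi$ to $\pi$, and $f(u)\asymp u^2$. From $\Phi_x\le Cc$ we get
\begin{equation}\label{e:semi}
p(t,x)\le Cp(t,x')+Cc(x-x'),\qquad x'\le x.
\end{equation}
At the time when $u=0$, this gives $p\le Ccx$. Then \eqref{e:avg} with $J=[0,\sqrt T]$ yields $\delta\le C\sqrt c$. In turn, $\int_Jp\,\rmd x\le C$ for all $t$ and all $|J|\le\sqrt T$. We use \eqref{e:semi} once with $x'=0$, and once averaged over $x-x'\in[0,\min\{x,\sqrt T\}]$, to find
\begin{equation}\label{e:p}
p(t,x)\le C\big(\sqrt c+\min\{f(u(t)),1/x\}\big).
\end{equation}
Moreover, $\Phi(t,0)\le\Phi(t,x)-\int_0^x\vartheta_t$. Averaging over $x\in[0,\sqrt s]$ shows that $\int f(u)\,\rmd t\le C\sqrt s$ on every time interval of length $s\le T$. We apply this on $[t,0]$ if $u(t)\ge0$, and on $[-T,t]$ otherwise. Monotonicity gives
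\begin{equation}\label{e:u}
-C(T+t)^{-1/4}\le u(t)\le C|t|^{-1/4},\quad -T<t<0.
\end{equation}

We can now pass to a boundary equation, as was done for constant $d$ in \cite{apical,oblique}. The bounded, periodic function $\theta=\vartheta-k(x-ct)$ solves $\theta_t=\theta_{xx}-c\theta_x+N_x$, where $N=\Phi-p=\rmO(p^2)$. Its temporal Fourier coefficients therefore satisfy
\[
\theta_\ell'(0)=-\nu_\ell^-\theta_\ell(0)+\int_0^\infty\rme^{-\nu_\ell^+x}N_\ell'(x)\,\rmd x,
\]
with $\nu_\ell^\pm=c/2\pm\sqrt{c^2/4+\rmi\ell\omega}$, where the symbol $\theta_\ell(0)$ on the right stands for the coefficient of $-\theta(t,0)=u-\omega t-\phm$. For $\ell\ne0$,
\[
-\nu_\ell^-=\sqrt{\rmi\ell\omega}-c/2+\rmO(c^{3/2}|\ell|^{-1/2}),
\]
while $\nu_0^-=0$. Since $u$ is monotone, $u-\omega t$ has oscillation at most $2\pi$ and Fourier coefficients at most $1/|\ell|$ in modulus. As $\theta_x(t,0)=f(u)-\delta$, we obtain
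\begin{align*}
f(u)&=\delta+D(u-\omega t)+E,\\
E(t)&=\int_0^\infty\!\!\int_0^\infty P(s,x)N_x(t-s,x)\,\rmd x\,\rmd s+\rmO(c),
\end{align*}
with $P=x(4\pi s^3)^{-1/2}\rme^{-(x+cs)^2/4s}$. Let $v$ be the $T$-periodic extension of $u|_{(-T,0]}$. Then $u-\omega t-v$ is the sawtooth of \cite{apical}. By \eqref{e:D}, its half-derivative on $(-T,0]$ is
\[
\sqrt{2\omega}\lim_{M\to\infty}\Big(\sum_{n=1}^M(n+t/T)^{-1/2}-2\sqrt M\Big).
\]
The limit is a Hurwitz $\zeta$-function, so that on $(-T,0]$
\begin{equation}\label{e:bdy}
f(v)=\delta+\sqrt{2\omega}\,\zeta(\tfrac12,1+t/T)+Dv+E.
\end{equation}

To bound $E$, note that $s\le c^2$ contributes $\rmO(c)$, because $|N_x|\le C$ and $\int P\,\rmd x\le s^{-1/2}$. For $s\ge c^2$ we integrate by parts in $x$ and use \eqref{e:p} with
\[
|P_x|\le Cs^{-3/2}\rme^{-x^2/8s}\rme^{-c^2s/8}.
\]
The term $\sqrt c$ in \eqref{e:p} contributes $\rmO(c\Lambda)$. For the other term, the $x$-integral is at most $C\min\{f^2/s,f/s^{3/2}\}$, where $f=f(u(t-s))$. As $\int f\le C\sqrt T$ per period, its integral over $s\ge T/8$ is $\rmO(c)$. Hence
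\[
|E(t)|\le Cc\Lambda+C\int_{c^2}^{T/8}f(u(t-s))^2\,\frac{\rmd s}{s}.
\]
By \eqref{e:u}, $\int f^2\le C\Lambda$ per period. For $t\ge-T/2$ we also have $-Cc^{1/4}\le u(t-s)\le u(t)$ in the last integral. With $u_+=\max\{u,0\}$, this gives
\begin{equation}\label{e:E}
\begin{split}
&\textstyle\int_{-T}^0|E|\,\rmd t\le C\Lambda^2,\\
&|E|\le C\Lambda(c+u_+^4)\quad\text{on }[-T/2,0].
\end{split}
\end{equation}

We rewrite \eqref{e:bdy} in the units of \eqref{e:ric}. Set
\[
F=\alpha K_2^{-1/2}\omega^{3/4},\quad \tau=K_2Ft,\quad w=\sqrt{K_2/F}\,v.
\]
The period becomes $L=2\pi\alpha(K_2^2/\omega)^{1/4}$, so that $c\asymp L^{-4}$ and $F\asymp L^{-3}$. We write $\eps=\Lambda/L$ and define $\lambda$ by
\begin{equation}\label{e:lam}
k=\km-\zeta(\tfrac12)\sqrt{2\omega}-F\lambda.
\end{equation}
Using $\zeta(\frac32)=4\pi|\zeta(-\frac12)|$, we find on $(-L,0]$
\begin{equation}\label{e:w}
Dw=g(w)-h(\tau)+\lambda+e(\tau),
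\end{equation}
where $h(\tau)=LH(|\tau|/L)$, $e=-E/F$, and
\[
g(w)=f(v)/F=w^2+\rmO(L^{-3/2}|w|^3).
\]
Here $h'\le-1$, $g\ge0$, and $g$ increases on $[0,L]$. With $\|\cdot\|_1$ the $L^1$-norm over a period, \eqref{e:u} and \eqref{e:E} imply
\begin{gather}
-CL^{3/4}(L+\tau)^{-1/4}\le w\le CL^{3/4}|\tau|^{-1/4},\label{e:wb}\\
|e|\le C\eps(1+w_+^2)\quad\text{if }\tau\ge-L/2,\ w\le L,\label{e:eb}
\end{gather}
as well as $\|e\|_1\le C\Lambda^2$, $\|w\|_1\le CL^{3/2}$, and $\|w^3\|_1\le CL^{5/2}$. For $s\le L$, the function $w-w(\cdot-s)$ has mean zero and is nonnegative on $(-L+s,0]$. Its norm is therefore at most $2\int_{-s}^s|w|\le C(Ls)^{3/4}$. For $s\ge L$ it is at most $2\|w\|_1$. Integrating against $s^{-3/2}$ gives
\begin{equation}\label{e:L1}
\|g(w)-h+\lambda\|_1\le\|Dw\|_1+\|e\|_1\le CL.
\end{equation}

We now show that the snap is short. Since $w$ increases on $(-L,0]$ to $w(0)\asymp L^{3/2}$, there are unique times $\tau_0<\tau_1$ in this interval with $w(\tau_0)=0$ and $w(\tau_1)=\sqrt L$. We claim that
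\begin{equation}\label{e:snap}
\lambda\ge-C,\qquad\tau_0\ge-C,\qquad\tau_1\ge-C/L.
\end{equation}
First, $\tau_0>-L/2$. Otherwise $0\le w\le C\sqrt L$ on $[-L/2,-L/4]$, so $g(w)-h$ would increase there at rate at least $1$, contradicting \eqref{e:L1}. Let $w_1$ equal $w$ on $[\tau_0,0]$ and vanish for $\tau\le\tau_0$. On $[\tau_0,0]$ we have $Dw=Dw_1+B$, where
\[
B(\tau)=-\frac1{2\sqrt\pi}\int_{-\infty}^{\tau_0}\frac{w(r)}{(\tau-r)^{3/2}}\,\rmd r.
\]
The part of $B$ from $r>-L$ is nonnegative and nonincreasing. The rest is $\rmO(1)$ with derivative $\rmO(1/L)$, by the bound on $\|w\|_1$. Evaluating \eqref{e:w} at $\tau_0$ thus gives $\lambda\ge-C$. Subtracting that identity from \eqref{e:w} and using \eqref{e:eb} gives
\[
Dw_1\ge\tfrac12(w^2+\tau-\tau_0)-C\eps\quad\text{while }0\le w\le L.
\]
Also $Dw_1\ge0$ throughout, by monotonicity. Hence \eqref{e:abel} shows that $w$ rises from $0$ to $1$ in bounded time, and from $M\in[1,L/2]$ to $2M$ in time at most $16\pi/M^2$. Once $w\ge L/2$, \eqref{e:wb} gives $|\tau|\le C/L$. Summing the doubling times proves \eqref{e:snap}.

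During sticking, $-w$ should be close to $\rho$, the $L$-periodic extension of $\sqrt h$. We first compute $D\rho$. Fix any $R\in[L,4L]$; all estimates below are uniform in $R$. For $\tau\le0$ let
\[
m=\rho_R-\rho=\sqrt L\,\mu(s),\qquad s=|\tau|/L.
\]
On $(0,3/4]$ we have $\mu=\sqrt s-\sqrt{H(s)}$, so $|\mu^{(j)}|\le Cs^{3/2-j}$ for $j\le2$. Consider, for $s\le1/2$,
\[
Dm(\tau)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\mu(s)-\mu(s+r)}{r^{3/2}}\,\rmd r .
\]
The part from $r\ge1/4$ is Lipschitz in $s$, as one sees by taking $s+r$ as the variable of integration. The part from $r\le1/4$ has $s$-derivative $\rmO(|\log s|)$, since $|\mu'(s)-\mu'(s+r)|\le C\min\{r/\sqrt s,\sqrt r\}$. At $s=0$, summing over the periods of $\rho$ produces $\zeta(\frac32,r)$, and
\[
\gamma:=Dm(0)=\frac{I-2-\log(R/L)}{2\sqrt\pi}.
\]
On $[-L/2,0]$ we therefore have
\begin{equation}\label{e:m}
|m|\le C|\tau|^{3/2}/L,\qquad|Dm-\gamma|\le C\eps(1+|\tau|).
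\end{equation}
With \eqref{e:arcosh}, this gives $|D\rho|\le C\Lambda$ on $[-L/2,-1]$.

To estimate $z=w+\rho$, we remove the aftermath of the previous snap with a cutoff. Let $\chi=0$ for $\tau\le-L/2$, $\chi=1$ for $\tau\ge-L/4$, and let $\chi$ be affine in between. Then $Z=\chi z$ satisfies $DZ=\chi Dz+Q$, where
\[
Q(\tau)=\frac1{2\sqrt\pi}\int_{-\infty}^\tau\frac{\chi(\tau)-\chi(r)}{(\tau-r)^{3/2}}\,z(r)\,\rmd r.
\]
Only $\tau\ge-L/2$ and $r\le-L/4$ contribute. For $r\ge-3L/4$ we use $|z|\le C\sqrt L$ and $|\chi'|\le4/L$. For $r\le-3L/4$ we use $\|z\|_1\le CL^{3/2}$. This gives $|Q|\le C$. Put $\tau_2=\min\{\tau_0,-1\}$. On $[-L/2,\tau_2]$ we have $-C\sqrt L\le w\le0$, and \eqref{e:w} becomes
\begin{equation}\label{e:Z}
DZ+(\rho-w)Z=\chi\lambda+\rmO(\Lambda),\quad\rho-w\ge\sqrt{|\tau|}.
\end{equation}
Let $\tau\le\tau_2$. If the minimum of $Z$ over $(-\infty,\tau]$ is negative, it is attained at some $\tau'\in(-L/2,\tau]$, where $DZ\le0$. Since $\lambda\ge-C$ and $|\tau'|\ge|\tau|$, \eqref{e:Z} yields $Z(\tau)\ge-C\Lambda/\sqrt{|\tau|}$. With \eqref{e:wb}, we conclude that $|w|\le C(\sqrt{|\tau|}+\Lambda)$ on $[-3L/4,\tau_2]$. As $w$ is monotone and nonpositive there, for $s\le L/2$
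\[
\int_{\tau_2-1}^{\tau_2}\!\big(w(\tau)-w(\tau-s)\big)\rmd\tau\le C\min\{1,s\}(\sqrt s+\Lambda).
\]
The range $s\ge L/2$ adds at most $C$ to $Dw$. Integrating \eqref{e:w} over $[\tau_2-1,\tau_2]$ therefore gives $\lambda\le C\Lambda$. We can now apply \eqref{e:Z} to maxima as well, and obtain
\begin{equation}\label{e:stick}
|\lambda|\le C\Lambda,\qquad|Z(\tau)|\le C\Lambda/\sqrt{|\tau|}\quad\text{for }\tau\le\tau_2.
\end{equation}

These bounds improve the estimate on $Q$. On $(-L,-L/4]$ we have $|z|\le2L^{-1/2}|w^2-h|$, and $\|w^2-h\|_1\le C\Lambda L$ by \eqref{e:L1}, \eqref{e:stick}, and the bound on $\|w^3\|_1$. On $[-L/4,\tau_2]$ we use \eqref{e:stick}. On the bounded interval $[\tau_2,\tau_1]$ we have $|z|\le C\sqrt L$. Finally, $\int_{\tau_1}^0|z|\le C$ by \eqref{e:wb} and \eqref{e:snap}. Altogether, $\|z\|_1\le C\Lambda\sqrt L$. For $\tau\ge-L/8$ this gives $|Q|\le CL^{-3/2}\|z\|_1\le C\eps$. Since $|Q|\le C$ elsewhere,
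\begin{equation}\label{e:Q}
|Q|\le C\eps(1+|\tau|)\quad\text{for }\tau\le0.
\end{equation}

We can now turn $w$ into an approximate solution of the problem that defines $V_R$. Let
\[
X=Z-\rho_R,\qquad b=\lambda-\gamma=\rmO(\Lambda).
\]
Then $X=-\sqrt R$ for $\tau\le-R$, and $X=w-m$ for $\tau\ge-L/4$. We claim that on $[-R,\tau_1]$
\begin{equation}\label{e:X}
|DX-X^2-\tau-b|\le\eta\,(1+|\tau|+X^2),
\end{equation}
where $\eta=C\eps$. For $\tau\le-L/4$, each of $DZ$, $D\rho_R$, $b$, and $X^2+\tau=Z^2-2Z\rho_R$ is $\rmO(\Lambda)$, by \eqref{e:arcosh}, \eqref{e:Z}, and \eqref{e:stick}. This suffices, because $\Lambda\le4\eps|\tau|$ there. On $[-L/4,\tau_1]$ we have the identities
\[
DX=Dw-Dm+Q,\quad w^2-h=X^2+\tau+2zm.
\]
There, $g(w)=w^2(1+\rmO(1/L))$ and $w^2\le2X^2+C|\tau|$. By \eqref{e:m} and \eqref{e:stick}, $|zm|\le C\eps|\tau|$ for $\tau\le\tau_2$, while $|zm|\le C(1+|X|)/L$ for $\tau\ge\tau_2$. Inserting these bounds and \eqref{e:eb}, \eqref{e:m}, \eqref{e:Q} into \eqref{e:w} proves \eqref{e:X}. We enlarge the constant in $\eta$ so that also $\eta L\ge1+|b|$.

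It remains to compare $X$ with $V_R$, which is $C^1$ and solves $DV_R=V_R^2+\max\{\tau,-R\}$ for all $\tau<\tbl(R)$. The maximum principle for $\tilde\theta_\tau$ in \eqref{e:ric} shows that $V_R$ is nondecreasing. Hence $DV_R\ge0$, and by continuity $V_R\le-\sqrt{|\tau|}$ on $[-R,0]$. By \eqref{e:abel}, $V_R$ becomes unbounded, and it rises from $M\ge\sqrt R/4$ to $2M$ in time at most $9\pi/M^2$. Thus $\tbl(R)$ is finite, and
\begin{equation}\label{e:bl}
V_R(\tau)\ge\sqrt R/4\quad\Longrightarrow\quad\tbl(R)\le\tau+C/R.
\end{equation}
With $\sigma=4\eta(1+|b|)=\rmO(\Lambda^2/L)$, define the barriers
\[
Y_\pm(\tau)=(1\mp2\eta)\,V_R(\tau+b\pm\sigma).
\]
They satisfy
\[
DY_\pm=\frac{Y_\pm^2}{1\mp2\eta}+(1\mp2\eta)\max\{\tau+b\pm\sigma,-R\}.
\]
For $\eta\le1/4$ and $\tau\in[-R,0]$, the choice of $\sigma$ and $\eta R\ge1+|b|$ imply
\begin{align*}
DY_+&\ge(1+\eta)Y_+^2+(1-\eta)\tau+b+\eta,\\
DY_-&\le(1-\eta)Y_-^2+(1+\eta)\tau+b-\eta.
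\end{align*}
For $\tau\le-R$ we have $Y_-<X<Y_+$, because $Y_+\ge-(1-2\eta)\sqrt R$ and $Y_-\le-(1+2\eta)\sqrt{R-|b|}$. At a first contact of $X$ with $Y_+$ we would have $DX>DY_+$, and at a first contact with $Y_-$ we would have $DX<DY_-$. Both contradict \eqref{e:X}. Each inequality therefore persists up to $\tau_1$, or until the barrier blows up. Since $X$ is bounded, $Y_-$ cannot blow up by time $\tau_1$, so $\tbl(R)>\tau_1+b-\sigma$. On the other hand, either $Y_+$ blows up by time $\tau_1$, or $Y_+(\tau_1)>X(\tau_1)\ge\sqrt R/4$. In both cases \eqref{e:bl} gives $\tbl(R)\le b+\sigma+C/L$. With \eqref{e:snap}, we have shown that $b=\tbl(R)+\rmO(\Lambda^2/L)$.

In terms of $q(R)=\tbl(R)-\log R/(2\sqrt\pi)$, this reads
\begin{equation}\label{e:fin}
\lambda-\frac{\log L+I-2}{2\sqrt\pi}=q(R)+\rmO\Big(\frac{\log^2L}{L}\Big)
\end{equation}
for all $R\in[L,4L]$. The left side does not depend on $R$. Fix one pair $K,d$. Since $c^{1/4}L$ has a positive limit as $c\to0$, every interval $[R_0,2R_0]$ with $R_0$ large lies in $[L,4L]$ for some $c$. Hence $q$ varies by $\rmO(R_0^{-1}\log^2R_0)$ on this interval, and summing over dyadic intervals proves \eqref{e:delay}. For general $K,d$, we may now replace $q(R)$ by $\tau_*$ in \eqref{e:fin} and substitute into \eqref{e:lam}. The error is $\rmO(F\Lambda^2/L)=\rmO(c\log^2c)$. Replacing $\omega=\cpe(1+\rmO(\sqrt c))$ by $\cpe$ adds an error $\rmO(c)$. This completes the proof of \eqref{e:main}.

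Comparing with \cite{apical}, we see that the number fitted there is a function of the speed,
\[
\tau_\mathrm{sn}=\frac1{8\sqrt\pi}\log\frac{K_2^2}{\cpe}+\Gamma .
\]
It grows by only about $0.16$ per decade in $c$, so it is easily taken for a constant. It nevertheless diverges, and the remainder in the square-root law is not $\rmO(c^{3/4})$, even for constant $d$. The one-parameter family of inner solutions noted in \cite{apical} is consistent with this. The map $\tilde\theta(\tau,y)\mapsto\tilde\theta(\tau-a,y)+ay$ preserves \eqref{e:ric} and the behavior $\tilde\theta|_{y=0}\sim\sqrt{-\tau}$, but shifts the blowup time by $a$. The shift is fixed by the history of the cycle, which enters \eqref{e:main} through $\log L$ and $I$.

Symmetries may give $K$ a shorter period $2\pi/n$, as with $n=2$ for the Swift-Hohenberg equation with a parameter step \cite{weinburd}. If there is one nondegenerate global minimum per period, our result applies to the phase $n\vartheta$. In \eqref{e:main}, one then replaces $(k,\km,K_2,\cpe)$ by $(nk,n\km,K_2/n,n\cpe)$.

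In summary, we proved a small-speed expansion for the wavenumber selected by apical growth, which confirms the leading order of \cite{apical} and corrects the next. Within the class \eqref{e:pd}, the expansion is universal: up to $\rmO(c\log^2c)$, it depends only on the value of $K$, the curvature of $K$, and the diffusivity at the minimum. The constant $\tau_*$ is determined by the parameter-free problem \eqref{e:ric}, with the convergence rate \eqref{e:delay}; we have no closed form for it and have not evaluated it numerically. Because the details of the snap enter only the remainder, we expect \eqref{e:main} to hold also for defect-free growth in Swift-Hohenberg and reaction-diffusion equations. Our proof relies on the maximum principle and does not cover those systems.

\begin{thebibliography}{99}

\bibitem{review}
R.~Goh and A.~Scheel, \emph{Growing patterns}, Nonlinearity \textbf{36}, R1 (2023), arXiv:2302.13486.

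\bibitem{invasion}
W.~van Saarloos, Phys. Rep. \textbf{386}, 29 (2003).

\bibitem{goh1}
R.~Goh and A.~Scheel, J. Nonlinear Sci. \textbf{24}, 117 (2014).

\bibitem{mor}
D.~Morrissey and A.~Scheel, SIAM J. Appl. Dyn. Syst. \textbf{14}, 1387 (2015), arXiv:1503.07507.

\bibitem{apical}
R.~Goh, R.~Beekie, D.~Matthias, J.~Nunley, and A.~Scheel, \emph{Universal wavenumber selection laws in apical growth}, Phys. Rev. E \textbf{94}, 022219 (2016), arXiv:1602.02281.

\bibitem{oblique}
K.~Chen, Z.~Deiman, R.~Goh, S.~Jankovic, and A.~Scheel, \emph{Strain and defects in oblique stripe growth}, Multiscale Model. Simul. \textbf{19}, 1236 (2021), arXiv:2102.02905.

\bibitem{pauthier}
A.~Pauthier and A.~Scheel, \emph{Advection-diffusion dynamics with nonlinear boundary flux as a model for crystal growth}, Math. Nachr. \textbf{293}, 1565 (2020), arXiv:1904.04302.

\bibitem{daniels}
J.~Daniels, S.~Eskin, T.~Fahrendholz, and A.~Scheel, \emph{Selection of marginally stable patterns by boundary conditions} (2026), arXiv:2610.15201.

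\bibitem{cn}
M.~C. Cross and A.~C. Newell, Physica D \textbf{10}, 299 (1984).

\bibitem{skm}
S.~G. Samko, A.~A. Kilbas, and O.~I. Marichev, \emph{Fractional Integrals and Derivatives} (Gordon and Breach, 1993).

\bibitem{dgm}
A.~Ducrot, T.~Giletti, and H.~Matano, Trans. Amer. Math. Soc. \textbf{366}, 5541 (2014).

\bibitem{lieberman}
G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations} (World Scientific, 1996), Chaps.~IV and XIII.

\bibitem{weinburd}
A.~Scheel and J.~Weinburd, Phil. Trans. R. Soc. A \textbf{376}, 20170191 (2018), arXiv:1709.09653.

\end{thebibliography}

\end{document}
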